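\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\tpars}{(\!(t)\!)}
\newcommand{\sg}{\langle\sigma\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
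\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}

\title[Quotient singularities by liftable actions]{Quotient singularities by
liftable actions and the Reid--Tai criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a representation of a finite group in characteristic $p$ lifts to the Witt
vectors, then its quotient variety is log terminal for $p\ge5$ and obeys the
Reid--Shepherd-Barron--Tai criterion for $p\ge7$. Both bounds are optimal. In
particular, for $p\ge7$ every finite subgroup of $\GL_n(\ZZ)$ has a canonical
quotient. For monomial and, more generally, $p$-permutation representations we
prove log terminality and give criteria in every characteristic. For
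permutation representations we compute the minimal log discrepancy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic zero the quotient by a finite linear group is log terminal,
and the Reid--Shepherd-Barron--Tai criterion \cite[(4.11)]{Reid} reads off from
eigenvalues whether it is canonical or terminal. Both statements can fail when
the characteristic divides the order of the group, and Yasuda has asked for a
representation-theoretic substitute \cite[Problem 1.1]{Y25}. He proved that
quotients by permutation actions are canonical in every characteristic
\cite[Theorem 1.2]{Y25}. We show that, outside three small characteristics,
both classical statements hold as soon as the representation has an unramified
lift to characteristic zero.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $V=k^n$,
and let $G\subset\GL(V)$ be finite. Write $\pi\colon V\to X=V/G$ for the
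quotient map, and define the $\QQ$-divisor $B$ by $K_V=\pi^*(K_X+B)$. We call
$V$ \emph{liftable} if $V\cong M/pM$ for a representation $M$ of $G$ on a free
module over the Witt ring $W(k)$. Tame representations, monomial
representations, projective modules and reductions of integral representations
are all liftable.

Identify the group of roots of unity in $k$ with $\ZZ_{(p)}/\ZZ$, so that each
root of unity has an \emph{exponent} in $[0,1)$. The \emph{age} of an operator
of order prime to $p$ is the sum of the exponents of its eigenvalues. Let
$a(G)$ be the least age of a nontrivial element of $G$ of order prime to $p$.
Let $\mld(X)$ be the infimum of the log discrepancies of the divisors over $X$
with center in $X_{\sing}$. Empty infima are $+\infty$. Thus $X$ is canonical
(resp.\ terminal) exactly when $\mld(X)\ge1$ (resp.\ $>1$).

\begin{thm}\label{thm:lift}
Let $V$ be liftable.
\begin{enumerate}
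\item If $p\ge5$, then $(X,B)$ is Kawamata log terminal, and so $X$ is log
terminal.
\item If $p\ge7$ and $G$ has no pseudo-reflection, then
\[
\min\Bigl\{a(G),\frac{p-4}{2}\Bigr\}\le\mld(X)\le a(G).
\]
In particular, $X$ is canonical (resp.\ terminal) if and only if $a(G)\ge1$
(resp.\ $a(G)>1$).
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:int}
Let a finite group $G\subset\GL_n(\ZZ)$ act on $V=\ZZ^n\otimes k$. If $p\ge7$,
then $X$ is canonical. The same is true for $p=5$ if $G\subset\SL_n(\ZZ)$.
\end{cor}

The bounds on $p$ depend on neither $n$ nor $G$, and they cannot be lowered.
Section~\ref{subsec:ex} gives integral representations without
pseudo-reflections whose quotients are not log canonical for $p=2,3$ and not
canonical for $p=5$.

The small characteristics can be included for a smaller class. One calls $V$ a
\emph{$p$-permutation representation} if a Sylow $p$-subgroup of $G$ permutes
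some basis of $V$. Every monomial representation has this property. Braces
around a number denote its fractional part.

\begin{thm}\label{thm:pperm}
Let $V$ be a $p$-permutation representation. Then $X$ is log terminal. The pair
$(X,B)$ is log canonical, and Kawamata log terminal if $p\ne2$. If $G$ has no
pseudo-reflection, the following also hold.
\begin{enumerate}
\item $X$ is terminal if and only if $a(G)>1$ and no $\sigma\in G$ of order $p$
has $\codim V^\sigma=2$.
\item For $p\ne3$, $X$ is canonical if and only if $a(G)\ge1$.
\item For $p=3$, $X$ is canonical if and only if $a(G)\ge1$ and
\begin{equation}\label{eq:three}
\{3\alpha\}+\age\bigl(c\mid V^\sigma/(\sigma-1)^2V\bigr)\ge\tfrac12
\end{equation}
for every $\sigma\in G$ of order $3$ with $\codim V^\sigma=2$ and every $c\in G$
of order prime to $3$ with $c\sigma c^{-1}=\sigma^{-1}$. Here $\alpha$ is the
exponent of $c$ on the line $(\sigma-1)^2V$.
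\end{enumerate}
\end{thm}

For permutation actions, Yasuda's inequality $\mld(X)\ge1$ becomes a formula.

\begin{thm}\label{thm:perm}
Let $G\subset S_n$ permute the coordinates and contain no transposition. Then
$\mld(X)$ is the minimum, over the elements $g\in G$ of prime order, of
\[
\begin{cases}
\frac12\codim V^g & (g\text{ has order}\ne p),\\
\codim V^g-1 & (g\text{ has order }p).
\end{cases}
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:perm} determines $\mld(X)$ for all permutation groups. The
subgroup $R$ generated by the transpositions of $G$ is the product of the
symmetric groups of its orbits. The elementary symmetric functions of these
orbits are coordinates on the affine space $V/R$, and $G/R$ permutes them
faithfully and without transpositions.
\end{rem}

Monomial quotients were known to be F-pure, by an observation of Hochster and
Huneke extended in \cite[Remark 4.2]{HS}. That they might be log terminal was
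suggested in \cite[Remark 1.4]{Y25}. For permutation actions, the assertions on
$(X,B)$ in Theorem~\ref{thm:pperm} are \cite[Theorem 1.3]{Y25}.

Like \cite{Y25}, we rely on the wild McKay correspondence \cite{Y24}. It reduces
the theorems to a comparison between the number of parameters on which a local
Galois representation depends and its invariant $\bv$. For a permutation
representation, $\bv$ is half a discriminant exponent \cite{WY}. For a liftable
one it depends on the lattice, and no such formula is at hand. We analyze the
lift by Roquette's induction on $p$-groups \cite{Roq}. The obstacle is that a
lattice in an induced representation need not be induced. We get around it with
Lemma~\ref{lem:twist}, which bounds $\bv$ from below using only an isomorphism
between the lattice and a twist of it.

Other known criteria restrict the group or the dimension. Cyclic $p$-groups are
treated in \cite{Y14,Y19,TaY}. Tavernier and Yasuda \cite{TvY} treat
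$\ZZ/p\rtimes\ZZ/m$ and point out that ages alone need not detect canonicity.
Yamamoto \cite{Yam} treats dimension three in characteristic three and shows
that the general problem does not reduce to cyclic subgroups. We do not solve
that general problem, and for $p=5$ we give no criterion for canonicity that
covers all liftable representations.

Section~\ref{sec:pre} puts the wild McKay correspondence in the form we need.
Sections~\ref{sec:lift} and~\ref{sec:perm} contain the estimates for liftable
and for $p$-permutation representations. Section~\ref{sec:proofs} derives the
theorems and gives the examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Local fields and fields of definition}

A \emph{local field} will be a field $K=\Omega\tpars$ with $\Omega\supset k$
algebraically closed. We write $\ord_K$ for its normalized valuation and
$\Gamma_K$ for its absolute Galois group. Extensions of $K$ are finite and
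separable, and representations of $\Gamma_K$ have open kernel. For ramification
theory see \cite[Chapters IV and VI]{Serre}.

The group $H$ of a Galois extension $L/K$ is $P\rtimes\langle c\rangle$, where
$P$ is a $p$-group and $c$ has order $\ell$ prime to $p$. We choose $c$ so that
$c^{-1}$ multiplies $t^{1/\ell}$ by the root of unity of exponent $1/\ell$. If
$\#P=p^s$, the \emph{breaks} $0<u_1\le\dots\le u_s$ are defined through the upper
ramification groups by $\log_p\#H^u=\#\{i\mid u_i\ge u\}$ for $u>0$. A tame base
change multiplies the breaks by its degree. Put
\[
\theta(u):=(1-1/p)\,u .
\]
A representation $\cV$ of $H$ in characteristic zero has Swan conductor
$\Sw\cV=\int_0^\infty\codim\cV^{H^u}du$. If $K'/K$ has discriminant exponent
$d$ and $\cW$ is a representation of $\Gamma_{K'}$, then
\begin{equation}\label{eq:swan}
\Sw\Ind\cW=\Sw\cW+(d-[K':K]+1)\dim\cW .
\end{equation}

Let $k'\subset\Omega$ be algebraically closed. An extension $L/K$ is
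\emph{defined over} $k'\tpars$ if it is the compositum of $K$ with an extension
of $k'\tpars$. Let $\delta(L/K)$ be the least $d$ with the following property:
for every such $k'$ and every uniformizer $t$ of $K$, there is an algebraically
closed field $k''$ between $k'$ and $\Omega$, of transcendence degree at most
$d$ over $k'$, such that $L$ is defined over $k''\tpars$.

Eisenstein polynomials remain irreducible over $K$, so
$\Gamma_K\to\Gamma_{k''\tpars}$ is onto. Hence $\delta$ is unchanged by taking
the Galois closure and does not grow on passing to a subextension. It vanishes
on tame extensions. Applying the definition twice shows that it is subadditive
for composita and in towers.

The next bound is a form of the upper bound of Pries \cite{Pries} for
equiramified deformations.

\begin{lem}\label{lem:delta}
Let $L/K$ be Galois with breaks $u_1,\dots,u_s$. There are $\lambda_i\in\QQ$,
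all zero if $H=P$, such that
\[
\delta(L/K)\le\sum_i\#\bigl((\lambda_i+\ZZ)\cap(u_i/p,u_i]\bigr)
\le\sum_i\lceil\theta(u_i)\rceil .
\]
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being tame. Put $u=u_s$, and let
$N\subset H^u$ be a minimal normal subgroup of $H$. It is central in $P$ and is
an $\FF_p$-vector space, of dimension $f$ say. The breaks of $L^N/K$ are
$u_1,\dots,u_{s-f}$. So we may suppose $L^N$ defined over $K_0=k'\tpars$, and
count the elements that must be adjoined to $k'$ to define $L$.

As $H^2(\Gamma_{K_0},N)=0$, the map $\Gamma_{K_0}\to H/N$ lifts to
$\rho_0\colon\Gamma_{K_0}\to H$. The projection $\Gamma_K\to H$ equals
$\beta\rho_0$ for a cocycle $\beta\colon\Gamma_K\to N$. Artin--Schreier theory
over $K(t^{1/\ell})$ gives
\[
H^1(\Gamma_K,N)=\bigoplus_{x\in\frac1\ell\ZZ_{>0},\ p\nmid\ell x}
(N\otimes_{\FF_p}\Omega\,t^{-x})^{c}.
\]
A class vanishes on $\Gamma_K^{u+}$ exactly when its components with $x>u$
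vanish. Let $\beta_x$ be the components of $\beta$. An automorphism $\gamma$ of
$\Omega/k'$ acts on $K$ and extends to $K^{\mathrm{sep}}$ so as to fix
$K_0^{\mathrm{sep}}$ pointwise. It preserves $\rho_0$ and $\Gamma_K^{u+}$. Since
$\beta=\rho_0^{-1}$ on $\Gamma_K^{u+}$, we get $\gamma(\beta_x)=\beta_x$ for
$x>u$. These components are therefore defined over $k'$, and it is enough to
adjoin the coordinates of the $\beta_x$ with $x\le u$.

Put $m(x)=\dim(N\otimes\Omega t^{-x})^c$. This function on
$\frac1\ell\ZZ/\ZZ$ has total sum $f$, and $m(px)=m(x)$ because $N$ is defined
over $\FF_p$. The number of coordinates is thus
\[
\sum_{0<x\le u,\ p\nmid\ell x}m(x)=\sum_{u/p<x\le u}m(x).
\]
Take for $\lambda_{s-f+1},\dots,\lambda_s$ the classes $x$ modulo $\ZZ$, each
repeated $m(x)$ times.
\end{proof}

\subsection{The function $\bv$}

In this subsection and in Section~\ref{sec:lift}, $V$ is a representation of
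$\Gamma_K$ over $\Omega$. If it factors through $H=\Gal(L/K)$, then
$\Lambda(V)=(V\otimes_\Omega\cO_L)^H$ is a free $\cO_K$-module of rank $\dim V$.
For a basis $x_1,\dots,x_n$ of it, put
\[
\bv_K(V):=\ord_K\det(x_1,\dots,x_n).
\]
This is the $\bv$-function of \cite{WY,Y24}. Its elementary properties are as
follows.

\begin{lem}\label{lem:v}
Let $K'/K$ be an extension with discriminant exponent $d$.
\begin{enumerate}
\item If $0\to V'\to V\to V''\to0$ is exact, then
$\bv_K(V)\ge\bv_K(V')+\bv_K(V'')$, with equality if it splits.
\item $\bv_{K'}(V)\le[K':K]\,\bv_K(V)$.
\item $\bv_K(V)\ge\age(c\mid V)$, with equality if $V$ is tame.
\item $\bv_K(\Ind\chi)=d/2+\bv_{K'}(\chi)$ for a character $\chi$ of
$\Gamma_{K'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Lambda$ is left exact, which gives (1). The module $\Lambda$
formed over $K'$ contains the one formed over $K$, which gives (2). If $c$ has
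exponent $\alpha$ on a one-dimensional representation, then $\Lambda$ is
generated by $t^\alpha$. All composition factors of $V$ are one-dimensional, so
(3) follows from (1). In (4), we have $\Lambda(\Ind\chi)=\Lambda(\chi)=b\cO_{K'}$
for some $b$. The determinant is, up to a constant, a product of $[K':K]$
conjugates of $b$ and a square root of the discriminant.
\end{proof}

For an operator $\sigma$ of order $p$, we put $z=\log\sigma$. Here and below the
series $\log$ and $\exp$ are truncated below degree $p$. Since $z^p=0$, we have
$\sigma^i=\exp(iz)$. The following formula is also obtained in \cite{TvY}, and
in \cite{Y14} when $c=1$.

\begin{lem}\label{lem:jordan}
Let $P=\sg$ have order $p$ and break $u$, and put $\theta=\theta(u)$. Suppose
$\sigma$ acts on $V$ by one Jordan block of size $i$, and let $\alpha$ be the
exponent of $c$ on $V^\sigma$. Then
\[
\bv_K(V)=\sum_{l=0}^{i-1}\Bigl(\frac{lu}{p}+\{\alpha+l\theta\}\Bigr)
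\ge\binom i2\frac up .
\]
If $i=p-1$, then $\bv_K(V)\ge\frac{p-2}{2}\lceil\theta\rceil$.
\end{lem}

\begin{proof}
Write $c\sigma c^{-1}=\sigma^\omega$ with $\omega\in\FF_p^\times$, so that
$czc^{-1}=\omega z$. There is $y\in L$ with $\sigma y=y+1$ and
$\ord_Ky=-u/p\notin\ord_K(L^P)$. Projecting $y$ to the $\omega^{-1}$-eigenspace
of $c$ keeps both properties, so assume $cy=\omega^{-1}y$. Then $h=y^p-y\in L^P$
has order $-u$ and satisfies $ch=\omega^{-1}h$.

Choose a basis $w_0,\dots,w_{i-1}$ of eigenvectors of $c$ with $zw_l=w_{l-1}$
and $zw_0=0$. The $H$-invariants of $V\otimes L$ are the vectors
$\exp(-yz)\sum_lb_lw_l$ with $b_l\in t^\alpha h^{-l}K$. The orders of
$1,y,\dots,y^{p-1}$ are distinct modulo $\ord_K(L^P)$, so such a vector is
integral exactly when $\ord_Kb_l\ge lu/p$ for all $l$. The least permitted order
of $b_l$ is $lu/p+\{\alpha+l\theta\}$, which proves the formula.

Since $h^{p-1}\in K$ and $p\nmid\ell u$, we have
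$\theta\in\frac1p\ZZ\setminus\ZZ$. For $i=p-1$ the fractional parts are thus
distinct and congruent modulo $\frac1p\ZZ$, so their sum is at least
$(p-1)(p-2)/2p$. Hence
$\bv_K(V)\ge\frac{p-2}{2}\bigl(\theta+\frac{p-1}{p}\bigr)
\ge\frac{p-2}{2}\lceil\theta\rceil$.
\end{proof}

\subsection{The wild McKay correspondence}

Return to $G\subset\GL(V)$ over $k$. For $K=\Omega\tpars$ and a homomorphism
$\rho\colon\Gamma_K\to G$, let $L_\rho$ be the fixed field of $\ker\rho$. Let
$\td(\rho)$ be the least transcendence degree over $k$ of an algebraically
closed field $k'$ between $k$ and $\Omega$ such that $L_\rho$ is defined over
$k'\tpars$. Then $\td(\rho)\le\delta(L_\rho/K)$. Put
\[
A(\rho):=\bv_K(V\otimes\Omega)-\td(\rho)\in\tfrac1{\#G}\ZZ .
\]
Two kinds of $\rho$ will be used repeatedly. A tame $\rho$ sends $c$ to an
element $g$ of order prime to $p$, and every such $g$ occurs. An element
$\sigma$ of order $p$ gives a $\rho$ with $L_\rho$ defined by $y^p-y=a/t$, where
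$a$ is transcendental over $k$. This one has $\td(\rho)=1$, since a field of
definition must contain the coefficients of a reduced Artin--Schreier equation.
By Lemmas~\ref{lem:v} and~\ref{lem:jordan}, we get respectively
\begin{equation}\label{eq:basic}
A(\rho)=\age(g)\qquad\text{and}\qquad A(\rho)=\codim V^\sigma-1 .
\end{equation}

\begin{prop}\label{prop:mckay}
Let $\Omega$ and $\rho$ vary.
\begin{enumerate}
\item If $G$ has no pseudo-reflection, then $\mld(X)=\inf_{\rho\ne1}A(\rho)$.
\item If $A(\rho)$ is bounded below, then $(X,B)$ is log canonical. If $A(\rho)$
tends to infinity with the largest break of $L_\rho/K$, then $(X,B)$ is Kawamata
log terminal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta_G$ be the moduli space of \cite{ToY}, whose $\Omega$-points are the
$G$-torsors over $\Omega\tpars$. The complement of the trivial torsor is a
disjoint union of countably many constructible sets $C_j$ on which $\bv$ is
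constant. Put $A_j=\bv(C_j)-\dim C_j$. If $G$ has no pseudo-reflection, then
\[
\mld(X)=\min\bigl\{\codim X_{\sing},\ \inf\nolimits_jA_j\bigr\}
\]
by \cite[Corollary 1.4]{Y24}. For any $G$, the pair $(X,B)$ is log canonical if
the $A_j$ are bounded below, and Kawamata log terminal if they tend to infinity
\cite[Proposition 2.5]{Y25}.

The number $\td(\rho)$ is the transcendence degree of the residue field of the
point of $\Delta_G$ given by $\rho$. So $A_j$ is the minimum of $A(\rho)$ on
$C_j$. The locus $X_{\sing}$ lies in the union of the $\pi(V^g)$ with $g$ of
prime order, so \eqref{eq:basic} makes the term $\codim X_{\sing}$ redundant.
This proves (1) and the first part of (2).

For the second part, it suffices that the torsors with bounded breaks lie in a
constructible set, since such a set meets only finitely many $C_j$. Their
discriminants are bounded. By Krasner's lemma, $L_\rho$ is then given by an
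Eisenstein polynomial whose coefficients are polynomials in $t$ of bounded
degree. By Hensel's lemma, the Galois action is recovered from its reduction
modulo a bounded power of $t$. These data are parametrized by a scheme of finite
type, and its image in $\Delta_G$ is constructible (compare
\cite[Section 3.2]{Y25}).
\end{proof}

\section{Liftable actions and dimension estimates}\label{sec:lift}

In this section $p\ge5$, $F=W(\Omega)[1/p]$, and $\cV$ is a representation of
$\Gamma_K$ over $F$. We write $H=P\rtimes\langle c\rangle=\Gal(L/K)$ for the
image of $\Gamma_K$ in $\GL(\cV)$. A \emph{reduction} of $\cV$ is $M/pM$ for a
stable $W(\Omega)$-lattice $M\subset\cV$. Note that the $p$-power cyclotomic
polynomials are irreducible over $F$.

\subsection{Self-twists}

To remove the dependence on the lattice, define
\[
\mu_K(\cV):=\inf\frac{\bv_{K_1}(V)}{[K_1:K]},
\]
where $K_1/K$ runs over the tame extensions and $V$ over the reductions of
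$\cV|_{\Gamma_{K_1}}$.

\begin{lem}\label{lem:mu}
The function $\mu_K$ is superadditive on direct sums, and
$\mu_{K_1}=[K_1:K]\mu_K$ for tame $K_1/K$. If $K'/K$ has $p$-power degree and
becomes Galois after a tame base change, then
$\mu_K(\Ind\cW)\ge\mu_{K'}(\cW)$ for every representation $\cW$ of
$\Gamma_{K'}$.
\end{lem}

\begin{proof}
A reduction of a direct sum is an extension of reductions of the summands, so
Lemma~\ref{lem:v}(1) gives superadditivity. Lemma~\ref{lem:v}(2) gives
$\mu_{K'}\le[K':K]\mu_K$ for every extension $K'$. For a tame extension the
opposite inequality holds by definition. In the last assertion we may therefore
take $K'/K$ Galois. The restriction of $\Ind\cW$ to $\Gamma_{K'}$ is then a sum
of $[K':K]$ conjugates of $\cW$, all with the same $\mu_{K'}$. Hence
$[K':K]\mu_K(\Ind\cW)\ge\mu_{K'}(\Ind\cW)\ge[K':K]\mu_{K'}(\cW)$.
\end{proof}

Call $\cV$ \emph{homogeneous} if $P\ne1$ and $\cV|_P$ is a multiple of one
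irreducible representation over $F$. Assume this for the rest of the subsection.
The center $Z(P)$ is then cyclic. Let $\sg$ be its subgroup of order $p$; we have
$\cV^\sigma=0$. A $P$-stable lattice is a free module over the discrete
valuation ring $W(\Omega)[\zeta_p]$, with $\zeta_p$ acting as $\sigma$. So its
reduction is free over $\Omega[z]/(z^{p-1})$, where $z=\log\sigma$.

A \emph{self-twist} is a nontrivial homomorphism $\psi\colon P\to\sg$ with
$\psi(\sigma)=1$ such that every $P$-stable lattice is isomorphic to its
pull-back under the automorphism $g\mapsto\psi(g)g$ of $P$. There are two
sources of self-twists.
\begin{itemize}
\item If $e\in P\setminus Z(P)$ and $[e,P]\subset\sg$, then
$\psi_e(g)=ege^{-1}g^{-1}$ is a self-twist, because the automorphism is inner.
\item If $P$ is cyclic of order $q>p$, then every nontrivial $\psi$ is a
self-twist, because all the lattices are free over $W(\Omega)[\zeta_q]$.
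\end{itemize}
Let $u(\psi)$ be the largest $u>0$ with $\psi(H^u)\ne1$.

\begin{lem}\label{lem:twist}
For every self-twist $\psi$,
\[
\mu_K(\cV)\ge\frac{p-2}{3p}\,u(\psi)\dim\cV .
\]
\end{lem}

\begin{proof}
A tame base change multiplies $u(\psi)$ by its degree. It is thus enough to
bound $\bv_K(V)$ for a reduction $V$ when $H=P$. Write $\psi(g)=\sigma^{a(g)}$
with $a\colon P\to\FF_p$. Put $R=\Omega[T]/(T^p-T)$, and let $g\in P$ act on
$V\otimes R$ by
\[
g\cdot\exp\bigl(a(g)zT\bigr).
\]
Evaluating $T$ at $i\in\FF_p$ gives $V$ with the action $g\mapsto\psi(g)^ig$.
Hence $V\otimes R\cong V^{\oplus p}$.

Now filter $V\otimes R$ by
\[
\cF^d=\bigoplus_{j=0}^{p-1}z^{d+j}V\otimes T^j\qquad(d\in\ZZ),
\]
where $z^iV$ means $V$ for $i\le0$. These subspaces are stable under $g\otimes1$
and $zT$, and $zT$ sends the summand $j=p-1$ of $\cF^d$ into $\cF^{d+1}$. By
freeness, $z^iV/z^{i+1}V\cong V/zV$ for $0\le i\le p-2$. Therefore
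\[
\cF^d/\cF^{d+1}\cong(V/zV)\otimes J_{i(d)},\qquad
i(d)=\#\{0\le j\le p-1\mid 0\le d+j\le p-2\},
\]
where $J_i$ is the Jordan block of size $i$ on which $P$ acts through $a$. The
function $i(d)$ takes each of the values $1,\dots,p-1$ exactly twice. The module
$V/zV$ has dimension $\dim V/(p-1)$ and trivial composition factors. By
Lemmas~\ref{lem:v}(1) and~\ref{lem:jordan},
\[
p\,\bv_K(V)\ge\frac{\dim V}{p-1}\cdot2\sum_{i=1}^{p-1}\binom i2\frac{u(\psi)}p
=\frac{p-2}{3}\,u(\psi)\dim V.\qedhere
\]
\end{proof}

The next lemma is Roquette's induction step, taken equivariantly for $H$.

\begin{lem}\label{lem:clifford}
Let $E\subset P$ be elementary abelian of order $p^{f+1}$ and normal in $H$,
with $\sigma\in E$ and $[E,P]\subset\sg$. Let $P'$ be its centralizer in $P$.
\begin{enumerate}
\item $P/P'\cong(\ZZ/p)^f$, and each nontrivial homomorphism $P/P'\to\sg$ is a
self-twist.
\item The $E$-isotypic components of $\cV$ correspond to the $p^f$ complements
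of $\sg$ in $E$. If $\cW$ is one of them and $H'$ is its stabilizer, then
$H'\cap P=P'$, $\cV=\Ind_{H'}^H\cW$, and $\cW$ is homogeneous.
\end{enumerate}
Such an $E$ with $f\ge1$ exists if $P$ contains a noncyclic abelian subgroup
that is normal in $H$. If $H=P$ is noncyclic, one exists with $f=1$.
\end{lem}

\begin{proof}
As $E\cap Z(P)=\sg$, the commutator pairing $E/\sg\times P/P'\to\sg$ is perfect.
This gives (1), and shows that $P/P'=\Hom(E/\sg,\sg)$ permutes the complements
simply transitively. An irreducible $F$-representation of $E$ that is nontrivial
on $\sigma$ is determined by its kernel, which is a complement. This gives (2),
except for homogeneity. For that, note that an irreducible constituent of
$\cV|_P$ is likewise induced from its corresponding $E$-isotypic component. That
component is therefore irreducible under $P'$, and $\cW|_{P'}$ is a multiple of
it.

Given a noncyclic abelian subgroup of $P$ normal in $H$, its $p$-torsion $E_1$
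strictly contains $\sg$. Take $E/\sg$ to be a minimal normal subgroup of $H/\sg$
inside $E_1/\sg$. It is central in $P/\sg$, and has order $p$ if $H=P$. Finally,
a noncyclic $p$-group of odd order has a noncyclic abelian normal subgroup
\cite[Theorem 5.4.10]{Gor}.
\end{proof}

\subsection{Dimensions of families of lifts}

In this subsection $\cV$ is homogeneous, and we put $\nu=\mu_K(\cV)/(p-2)$.
Lemma~\ref{lem:twist} then reads
\begin{equation}\label{eq:twist}
\theta(u(\psi))\dim\cV\le3(p-1)\nu .
\end{equation}

\begin{lem}\label{lem:slope}
An irreducible constituent of $\cV|_P$ has dimension $p^r(p-1)$ for some
$r\ge0$, and $r=0$ only if $\#P=p$. The largest break $u$ of $L/K$ satisfies
\[
\theta(u)\le\frac{2p+3r(p-1)}{p^{r+1}}\,\nu .
\]
In particular, $u\le\mu_K(\cV)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mu} we may assume that $H=P$ and $\cV$ is irreducible. Then
$\Sw\cV=u\dim\cV$, and the inequality becomes $\Sw\cV\le(2p+3r(p-1))\nu$.

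If $\#P=p$, then $r=0$, and Lemma~\ref{lem:jordan} gives
$\Sw\cV=p\theta(u)\le2p\nu$. Otherwise $\cV$ is induced from an irreducible
representation $\cW$ of the kernel of a self-twist $\psi$. This is
Lemma~\ref{lem:clifford} if $P$ is noncyclic, and it is clear if $P$ is cyclic
of order $q$, since then $\cV=F(\zeta_q)$. By \eqref{eq:swan} and
\eqref{eq:twist},
\[
\Sw\cV=\Sw\cW+\theta(u(\psi))\dim\cV\le\Sw\cW+3(p-1)\nu .
\]
Induction on the dimension and Lemma~\ref{lem:mu} prove the inequality. It
implies $\theta(u)\le2\nu$, and hence $u\le\mu_K(\cV)$ because $p\ge5$.
\end{proof}

\begin{prop}\label{prop:dim}
Put $b=14/5$ if $p=5$ and $b=5/2$ if $p\ge7$. With $r$ as above,
\[
\delta(L/K)\le b\nu+2r+1 .
\]
\end{prop}

\begin{proof}
We prove by induction on $r$ the stronger bound in which $b$ is replaced by
\[
b_r=b-\frac{3}{(p-1)p^r}\ge2 .
\]

\emph{Case 1: every abelian subgroup of $P$ that is normal in $H$ is cyclic.}
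This includes $r=0$. All characteristic abelian subgroups of $P$ are cyclic. By
a theorem of P.~Hall \cite[Theorem 5.4.9]{Gor}, $P$ is then cyclic or a central
product of a cyclic and an extraspecial group. Write $\#Z(P)=p^a$ and
$\#P=p^{2s+a}$. A faithful irreducible character of $P$ has degree $p^s$ and
generates $F(\zeta_{p^a})$. So $r\ge s+a-1$ and $\#P\le p^{2r+1}$. By
Lemmas~\ref{lem:delta} and~\ref{lem:slope},
\[
\delta(L/K)\le\kappa_r\nu+2r+1,\qquad
\kappa_r=\frac{(2r+1)(2p+3r(p-1))}{p^{r+1}} .
\]
We have $\kappa_0=2$, and $\kappa_r\le(2r+1)(3r+2)/5^r<2$ for $r\ge2$. If
$p\ge7$, then $\kappa_1\le96/49<2$. If $p=5$, then $\kappa_1=2.64<2.65=b_1$.
Thus $\kappa_r\le b_r$ in all cases.

\emph{Case 2: otherwise.} Apply Lemma~\ref{lem:clifford} with $f\ge1$, and put
$K'=L^{H'}$. The extension $L^{P'}/K$ contains $K'$ and has $f$ breaks, the
largest of which is $u(\psi)$ for a self-twist $\psi$. By Lemma~\ref{lem:delta}
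and \eqref{eq:twist},
\[
\delta(K'/K)\le f\,(3p^{-r}\nu+1).
\]
Let $L'/K'$ be the extension cut out by $\cW$. For $\cW$ the integer $r$ is
replaced by $r-f$. So induction and Lemma~\ref{lem:mu} give
\[
\delta(L'/K')\le b_{r-f}\,\nu+2(r-f)+1 .
\]
Since $L$ is the Galois closure of $L'/K$, the sum of the two right-hand sides
bounds $\delta(L/K)$. It remains to note that
$b_r-b_{r-f}=3p^{-r}(p^f-1)/(p-1)\ge3fp^{-r}$.
\end{proof}

\subsection{Better estimates derived from the tame inertia}

The breaks can be close to zero when $c\ne1$. The term $2r+1$ must then be
absorbed by the age of $c$.

\begin{lem}\label{lem:const}
Let $\cV$ be homogeneous with $r\ge1$. Every reduction $V$ of $\cV$ satisfies
\[
\bv_K(V)\ge\Bigl(\frac14-\frac{3}{10p}\Bigr)\dim\cV .
\]
\end{lem}

\begin{proof}
Let $\alpha_j$ be the exponents of $c$ on $V$, and regard the trace of $c$ on
$\cV$ as the complex number $\tr c=\sum_j\exp(2\pi i\alpha_j)$. We claim that one
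of the following holds:
\begin{itemize}
\item[(a)] some self-twist $\psi$ extends to a homomorphism $H\to\sg$;
\item[(b)] $|\tr c|\le\dim\cV/p$.
\end{itemize}

If $c$ does not commute with $\sigma$, then it moves every eigenspace of
$\sigma$ over $\overline F$, and $\tr c=0$. Assume that it commutes with
$\sigma$. If $P$ is cyclic, then $c$ centralizes $P$ and (a) holds.

Let $P$ be noncyclic. As $p$ is odd, the elements of order dividing $p$ in the
second center of $P$ form a subgroup $Y$, and $[Y,P]\subset\sg$. By the last
assertion of Lemma~\ref{lem:clifford}, $Y\ne\sg$. Choose a minimal normal
subgroup $E/\sg$ of $H/\sg$ inside $Y/\sg$. It is an irreducible
$\FF_p\langle c\rangle$-module. If $c$ acts trivially on it, then $\psi_e$ is
$c$-invariant for $e\in E\setminus\sg$, and (a) holds. Otherwise $c$ fixes no
nonzero vector of $E/\sg$ or of its dual, and there are two possibilities.

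If $E$ is abelian, then $c$ stabilizes at most one complement of $\sg$. So it
stabilizes at most one of the $p^f$ components in Lemma~\ref{lem:clifford}(2),
and (b) holds.

If $E$ is not abelian, it is extraspecial by minimality. Let $U$ be an
irreducible constituent of $\cV\otimes\overline F$ under $E\langle c\rangle$.
The group $E$ has only one irreducible representation with a given nontrivial
central character, and $\langle c\rangle$ is cyclic, so $U|_E$ is irreducible.
Thus $\dim U\ge p$, and representatives of $E/\sg$ form a basis of $\End U$.
Conjugation by $c$ permutes the lines spanned by this basis and fixes only that
of the identity. Hence $|\tr(c\mid U)|^2=1$, and (b) holds. The claim is proved.

In case (a), $u(\psi)$ is the break of a cyclic extension of $K$ of degree $p$,
so $u(\psi)\ge1$. Lemma~\ref{lem:twist} applies, and
$\frac{p-2}{3p}\ge\frac14-\frac3{10p}$. In case (b) we use
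\[
\alpha\ge\tfrac14-\tfrac14\cos2\pi\alpha-\tfrac1{2\pi}\sin2\pi\alpha
\qquad(0\le\alpha<1).
\]
Indeed, the difference of the two sides vanishes at $0$ and $\frac12$. Its
derivative $2\cos\pi\alpha\,(\cos\pi\alpha-\frac\pi2\sin\pi\alpha)$ is
successively positive, negative and positive, and the second change of sign is
at $\frac12$. Since $\frac1{16}+\frac1{4\pi^2}<\frac9{100}$, summing over $j$
gives $\age(c\mid V)\ge\frac14\dim\cV-\frac3{10}|\tr c|$. Now apply
Lemma~\ref{lem:v}(3).
\end{proof}

\begin{prop}\label{prop:key}
Let $\cV$ be any representation over $F$ with $P\ne1$, let $u$ be the largest
break of $L/K$, and let $V$ be a reduction of $\cV$. Then:
\begin{enumerate}
\item $\bv_K(V)-\delta(L/K)\ge u/15-\dim\cV$;
\item $\bv_K(V)-\delta(L/K)\ge(p-4)/2$ if $p\ge7$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $V$ is filtered by reductions of the irreducible summands of $\cV$,
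and $L$ is the compositum of the fields they cut out. So $\bv-\delta$ is at
least the sum of the corresponding differences. A tame summand contributes a
nonnegative amount, and $u$ is the largest break of some summand. We may
therefore assume $\cV$ irreducible.

The $P$-isotypic components $\cW_j$ of $\cV$ are then homogeneous
representations of $\Gamma_{K'}$, where $K'/K$ is tame and $[K':K]$ is their
number. Over $K'$, the module $V$ is filtered by reductions $V_j$ of the
$\cW_j$. By Lemma~\ref{lem:v}(1) and (2), $\bv_K(V)\ge\bv_{K'}(V_j)$ for some
$j$. The extension $L_j/K'$ cut out by $\cW_j$ has largest break $[K':K]u$, and
its Galois closure over $K$ is $L$. Hence $\delta(L/K)\le\delta(L_j/K')$. We may
therefore assume instead that $\cV$ is homogeneous. Write $v=\bv_K(V)$ and
$\delta=\delta(L/K)$, and recall that $v\ge\mu_K(\cV)$.

(1) Proposition~\ref{prop:dim} gives $\delta\le\frac{14}{15}v+2r+1$, and
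Lemma~\ref{lem:slope} gives $v\ge u$ and $2r+1\le\dim\cV$.

(2) Suppose $r=0$. An eigenvector of $c$ outside $zV$ generates a
subrepresentation on which $\sigma$ is one Jordan block of size $p-1$. By
Lemmas~\ref{lem:delta} and~\ref{lem:jordan},
$v-\delta\ge\frac{p-4}{2}\lceil\theta(u)\rceil\ge\frac{p-4}{2}$.

Suppose $r\ge1$. Proposition~\ref{prop:dim} gives $\delta\le v/2+2r+1$, so it is
enough to have $v\ge p+4r-2$. Lemma~\ref{lem:const} gives $v\ge p^r(p-1)/5$,
which suffices unless $(p,r)=(7,1)$. In that case the lemma gives $v\ge8.7$, and
we are done if $v\ge9$. If $v<9$, then the integer $\delta$ is at most $7$, and
$v-\delta\ge1.7>3/2$.
\end{proof}

\section{Permutation actions and dimension estimates}\label{sec:perm}

In this section $p$ is arbitrary.

\subsection{Permutation representations}

Let $\bar\rho\colon\Gamma_K\to S_n$ have image $H=P\rtimes\langle c\rangle$,
acting on $U=\Omega^n$. Its orbits correspond to extensions $K_i/K$ of degree
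$n_i$ and discriminant exponent $n_i-1+s_i$. Here $s_i>0$ exactly when
$p\mid n_i$, and we then call the orbit \emph{wild}. By the motivic Krasner
formula \cite[Theorem 3.4]{Y25}, the extensions with given $n_i$ and $s_i$ form
a locus of dimension at most $\lceil s_i/p\rceil$. With Lemma~\ref{lem:v}(4),
this gives
\begin{equation}\label{eq:orbits}
A(\bar\rho)\ge\sum_i\Bigl(\frac{n_i-1+s_i}{2}
-\Bigl\lceil\frac{s_i}{p}\Bigr\rceil\Bigr).
\end{equation}
Since $\lceil s/p\rceil\le(s+1)/2$, the term of a wild orbit is at least
$(n_i-2)/2$. In particular all terms are nonnegative.

\begin{prop}\label{prop:perm}
We have $A(\bar\rho)\ge\frac12\codim U^c$. If $H=P\ne1$, then
$A(\bar\rho)\ge m-1$, where $m$ is the least value of $\codim U^g$ for $g\in P$
of order $p$.
\end{prop}

\begin{proof}
The element $c$ is transitive on an orbit that is not wild. It has at least two
cycles on a wild one, since its order is prime to $p$. So the first assertion
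follows from \eqref{eq:orbits}.

Let $H=P$. We claim that a subgroup $Q$ of order $p^j>1$ satisfies
\begin{equation}\label{eq:codim}
\codim U^Q\ge m+(p-1)(j-1)\ge(p-1)j .
\end{equation}
This is clear for $j=1$. For $j>1$, take a point moved by $Q$ and a subgroup
$Q'\subset Q$ of index $p$ containing its stabilizer. The $Q$-orbit of the point
splits into $p$ orbits of $Q'$. So $\codim U^Q\ge\codim U^{Q'}+p-1$, and the
claim follows by induction.

Let $u_1,\dots,u_s$ be the breaks. They are at least $1$, because $H$ is a
$p$-group. By Lemma~\ref{lem:v}(4), \eqref{eq:swan} and \eqref{eq:codim},
\[
\bv_K(U)=\codim U^P+\frac12\int_1^\infty\codim U^{H^u}du
\ge m+(p-1)(s-1)+\frac{p-1}{2}\sum_i(u_i-1).
\]
For $u\ge1$, the interval $(u/p,u]$ contains at most $1+\frac{p-1}{2}(u-1)$
integers. So Lemma~\ref{lem:delta} gives
$\td(\bar\rho)\le s+\frac{p-1}{2}\sum_i(u_i-1)$. Subtracting,
$A(\bar\rho)\ge m-1+(p-2)(s-1)$.
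\end{proof}

\subsection{Reduction of $p$-permutation representations}

\begin{lem}\label{lem:mono}
Let $V$ be a $p$-permutation representation of $G$, and let
$\rho\colon\Gamma_K\to G$ have image $H=P\rtimes\langle c\rangle$. There is a
permutation representation $U$ of $H$ with $U|_P\cong(V\otimes\Omega)|_P$ such
that the resulting $\bar\rho\colon\Gamma_K\to S_n$ satisfies
$A(\rho)\ge A(\bar\rho)$.
\end{lem}

\begin{proof}
We first check that $V\otimes\Omega$ is a monomial representation of $H$. As
$[H:P]$ is prime to $p$, it is a summand of $\Ind_P^H(V\otimes\Omega)$, which is
a sum of modules $\Ind_Q^H1$ with $Q\subset P$. Let $C$ be a complement of
$N_P(Q)$ in $N_H(Q)$. Then $\Ind_Q^H1=\bigoplus_\chi\Ind_{QC}^H\chi$, where
$\chi$ runs over the characters of the cyclic group $C$. The restriction of
$\Ind_{QC}^H\chi$ to $P$ is the sum of the modules $\Omega[P/hQh^{-1}]$ for
$h\in H/PN_H(Q)$. These are indecomposable. They are pairwise nonisomorphic,
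since their vertices $hQh^{-1}$ are not conjugate in $P$, and $H$ permutes their
isomorphism classes transitively. Hence $\Ind_{QC}^H\chi$ is indecomposable. By
the Krull--Schmidt theorem,
$V\otimes\Omega\cong\bigoplus_i\Ind_{H_i}^H\chi_i$ with characters $\chi_i$.

Put $U=\bigoplus_i\Ind_{H_i}^H1$. Characters are trivial on $p$-subgroups, so
the restrictions to $P$ agree. Thus $L_\rho/L_{\bar\rho}$ is tame and
$\td(\rho)=\td(\bar\rho)$. Finally $\bv_K(V\otimes\Omega)\ge\bv_K(U)$ by
Lemma~\ref{lem:v}(4).
\end{proof}

\section{Proofs of Theorems \ref{thm:lift}, \ref{thm:pperm} and
\ref{thm:perm}}\label{sec:proofs}

The variety $X$ is $\QQ$-factorial. If $x\in V$ and $\pi(x)\notin\Supp B$, then
the stabilizer $G_x$ has no pseudo-reflection, and $V/G_x\to X$ is \'etale at
the image of $x$. Away from $\Supp B$ we may therefore use the results for
groups without pseudo-reflections.

\subsection{Proof of Theorem \ref{thm:lift} and Corollary \ref{cor:int}}

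Let $M$ be a lift of $V$. For each $\rho$, the representation $V\otimes\Omega$
is a reduction of $M\otimes F$, and both cut out $L_\rho$. Assertion (1) follows
from Propositions~\ref{prop:key}(1) and~\ref{prop:mckay}(2). For (2), the
infimum of $A(\rho)$ over nontrivial tame $\rho$ is $a(G)$ by \eqref{eq:basic},
and $A(\rho)\ge(p-4)/2>1$ for wild $\rho$ by Proposition~\ref{prop:key}(2).
Proposition~\ref{prop:mckay}(1) completes the proof of the theorem.

For the corollary we adapt the argument of \cite[Section 4.2]{Y25}. By
Minkowski's lemma, $G$ acts faithfully on $V$. An element of order $p$ has a
Jordan block of size at least $p-1$ on $V$. So the pseudo-reflections have order
prime to $p$, and are reductions of integral reflections. Hence $2B$ is reduced.
It is the divisor of the invariant $\prod l^2$, where $\pm l$ runs over the
primitive integral equations of the reflecting hyperplanes. The invariant form
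$(dx_1\wedge\dots\wedge dx_n)^{\otimes2}$ shows that $2(K_X+B)$ is also Cartier.

Let $p\ge7$. An element $g$ of order prime to $p$ has the same eigenvalues as
its inverse, so $\age(g)=\frac12\codim V^g$. By Theorem~\ref{thm:lift}(2), $X$
is canonical away from $\Supp B$. If a divisor $D$ over $X$ has center in
$\Supp B$, then $\ord_DB\ge\frac12$. Its log discrepancy for $(X,B)$ is positive
and lies in $\frac12\ZZ$. Its log discrepancy for $X$ is the sum of these two
numbers, and so is at least $1$.

If $p=5$ and $G\subset\SL_n(\ZZ)$, then $B=0$ and $K_X$ is Cartier. Being log
terminal, $X$ is canonical.\qed

\subsection{Proof of Theorem \ref{thm:perm}}

A permutation $g$ of order prime to $p$ has age $\frac12\codim V^g$. By
\eqref{eq:basic}, every number in the statement is thus a value of $A$.
Conversely, Proposition~\ref{prop:perm} bounds $A(\rho)$ from below by one of
these numbers whenever $\rho\ne1$: if $c\ne1$, use a power of $c$ of prime
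order. Now apply Proposition~\ref{prop:mckay}(1).\qed

\subsection{Proof of Theorem \ref{thm:pperm}}

Associate $\bar\rho$ to $\rho$ by Lemma~\ref{lem:mono}. By \eqref{eq:orbits},
$A(\rho)\ge0$. If $p\ne2$, then also $A(\rho)\ge\frac16\sum_is_i-n$, and
$\sum_is_i$ is at least the largest break. Proposition~\ref{prop:mckay}(2) gives
the assertions on $(X,B)$.

Suppose that $G$ has no pseudo-reflection. By \eqref{eq:basic} and
Proposition~\ref{prop:mckay}(1), the conditions on $a(G)$ and on
$\codim V^\sigma$ are necessary, and it remains to examine wild $\rho$.

\subsubsection*{Case $p\ge5$}
There is a wild orbit, so $A(\rho)\ge(p-2)/2>1$.

\subsubsection*{Case $p=3$}
The term of a wild orbit in \eqref{eq:orbits} is $\frac12$ if $(n_i,s_i)=(3,1)$,
and at least $1$ otherwise. Suppose $A(\rho)<1$. Then there is exactly one wild
orbit, and it has type $(3,1)$. So $P=\sg$ has order $3$ and break $\frac12$,
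and $\codim V^\sigma=2$. As the break is not an integer, $c$ inverts $\sigma$.
Under $\langle\sigma,c\rangle$, the space $V$ is the direct sum of a Jordan
block of size $3$ and the tame representation $V^\sigma/(\sigma-1)^2V$. By
Lemma~\ref{lem:jordan},
\[
A(\rho)=\tfrac32+\{3\alpha\}+\age\bigl(c\mid V^\sigma/(\sigma-1)^2V\bigr)
-\td(\rho).
\]
Since $\td(\rho)\le1$, the pair $(\sigma,c)$ violates \eqref{eq:three}.
Conversely, every pair $(\sigma,c)$ as in the theorem arises from a $\rho$ with
$\td(\rho)=1$: adjoin to $K(t^{1/\ell})$ a root of $y^3-y=at^{-1/2}$, where
$\ell$ is the order of $c$ and $a$ is transcendental over $k$. This proves (3).

For (1), suppose that $A(\rho)\le1$ and that $\bar\rho(P)$ contains no
$3$-cycle. Wild orbits of size at least $6$ are excluded by \eqref{eq:orbits}.
So there are exactly two wild orbits, both of type $(3,1)$, and $\#P=3$. Then
$\bv\ge3$, while $\td(\rho)\le1$ by Lemma~\ref{lem:delta}. This is a
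contradiction.

\subsubsection*{Case $p=2$}
Let $\bar c$ be the image of $c$ in $S_n$, and let $m\ge2$ be the least
codimension of the fixed space of an involution in $P$.
Proposition~\ref{prop:perm} gives $A(\rho)\ge m-1\ge1$ if $\bar c=1$, and
$A(\rho)\ge\frac12\codim U^{\bar c}\ge1$ otherwise. This proves (2).

For (1), suppose that $m\ge3$ and $A(\rho)=1$. Then $\bar c$ is a $3$-cycle. For
$g\in P$, the commutator $[g,\bar c]\in P$ is a product of two $3$-cycles and
has $2$-power order. It is therefore trivial or a double transposition, and
$m\ge3$ excludes the latter. So $P$ centralizes $\bar c$ and fixes its support
pointwise. Thus $U$ is the sum of a tame representation of age $1$ and a
permutation representation of $P$. Hence $A(\rho)\ge1+(m-1)$, a contradiction.

\medskip
Finally, let $G$ be arbitrary again. If $p\ne2$, then $X$ is log terminal
because $(X,B)$ is Kawamata log terminal. Let $p=2$. For a group without
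pseudo-reflections we have just seen that $\mld\ge\min\{a(G),1\}>0$, so $X$ is
log terminal away from $\Supp B$. A divisor $D$ with center in $\Supp B$ has log
discrepancy at least $\ord_DB>0$ for $X$, since $(X,B)$ is log canonical.\qed

\subsection{Sharpness}\label{subsec:ex}

None of the following groups contains a pseudo-reflection, so
Proposition~\ref{prop:mckay}(1) applies. The coefficients $a$, $a_i$, $b_i$ are
algebraically independent over $k$.

\begin{example}
Let $p\ge5$, and let the affine group $G=\FF_p\rtimes\FF_p^\times$ act on the
lattice $\{x\in\ZZ^p\mid\sum x_i=0\}$. The equation $y^p-y=at^{-1/(p-1)}$
defines a $\rho$ with $\td(\rho)=1$. Lemma~\ref{lem:jordan}, with $\alpha=0$ and
$\theta=1/p$, gives $\bv=(p-2)/2$. So $A(\rho)=(p-4)/2$, and the constant in
Proposition~\ref{prop:key}(2) is attained. For $p=5$ we have $a(G)=1$, and yet
$X$ is not canonical.
\end{example}

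\begin{example}
Let $p=3$. Let $G=\{g\in(\ZZ/3)^3\mid g_1+g_2+g_3=0\}$ act by rotations on three
copies of the hexagonal lattice. Define $\rho$ by
$y_i^3-y_i=a_it^{-2}+b_it^{-1}$ for $i=1,2$. Each of the three blocks has
$\bv=1$, and $\td(\rho)=4$. So $A(\rho)=-1$ and $X$ is not log canonical.
\end{example}

\begin{example}
Let $p=2$. Let the $i$th generator of $G=(\ZZ/2)^3$ act on
$M=\bigoplus_{j=0}^3\ZZ e_j$ by $e_0\mapsto e_0+e_i$ and $e_i\mapsto-e_i$,
fixing the other two basis vectors. Put $V=(M\otimes k)^{\oplus2}$, and define
$\rho$ by $y_i^2-y_i=a_i/t$ for $i=1,2,3$. In each summand, $\Lambda$ contains
$e_1,e_2,e_3$ and $t(e_0+\sum y_ie_i)$. So $A(\rho)\le2-3$ and $X$ is not log
canonical.
\end{example}

\begin{example}
Condition \eqref{eq:three} is needed even for monomial groups. Let $p=3$, and
let $\zeta$ have exponent $\frac18$. Let $G\subset\GL_4(k)$ be generated by the
cyclic permutation $\sigma$ of $x_1,x_2,x_3$ and by
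$c(x)=(\zeta^3x_2,\zeta^3x_1,\zeta^3x_3,\zeta x_4)$. The exponents of $c$ are
$\frac18(3,3,7,1)$, which gives $a(G)=\frac54$. The left side of
\eqref{eq:three} is $\frac14$, so $X$ is not canonical.
\end{example}

\begin{example}
A ramified lift is not enough in Theorem~\ref{thm:lift}. The sum of two Jordan
blocks of size $2$ for $\ZZ/p$ lifts to $W(k)[\zeta_p]$. Its quotient is not log
canonical for any $p\ge5$, by \cite[Theorem 1.2]{Y19}.
\end{example}

\end{document}
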